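# Alternating sign pentagons, Gog pentagons and Magog pentagons: a proof of Behrend's conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangl proved that alternating sign pentagons and Magog pentagons are equinumerous, with one statistic preserved. We prove that both are equinumerous with Gog pentagons, and that the statistic becomes the apex of the Gog pentagon. We also prove Behrend's conjecture that four statistics have the same joint distribution on alternating sign matrices and alternating sign triangles.

## 1. Results

An *array* with $n$ rows is a finitely supported matrix $A=(a_{ic})$, $1\le i\le n$, $c\in\mathbb Z$, in which every row has sum 1, and all partial sums along rows (from the left) and columns (from the top) are 0 or 1. Exactly $n$ columns have sum 1; these are the *1-columns*. Let $\mu(A)$ be the number of entries $-1$, and let
$$\operatorname{inv}(A)=\sum_{i'<i,\ c\le c'}a_{i'c'}a_{ic}.$$

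An *alternating sign matrix* (ASM) of order $n$ is an array supported on the columns $1,\dots,n$. For an ASM:

- $T_L$ is the largest $l$ such that $a_{ic}=0$ whenever $i+c\le l+1$.
- $T_R$ is the mirror-image statistic at the top right corner.
- $\operatorname{bot}$ is the column of the 1 in the bottom row.

An *alternating sign triangle* (AST) of order $n$ is an array supported on the triangle $|c|\le n-i$. For an AST:

- $T_L$ and $T_R$ are the numbers of consecutive all-zero columns at the left and right ends of the triangle.
- A 1-column $c$ is an *11-column* or a *10-column* according as its bottom entry $a_{n-|c|,c}$ is 1 or 0.
- $\rho=1+\#\{\text{11-columns }c<0\}+\#\{\text{10-columns }c>0\}$.

Let $\mathrm{ASM}(n;l,r)$ and $\mathrm{AST}(n;l,r)$ consist of the objects with $T_L\ge l$ and $T_R\ge r$. In the terminology of [G], the second set consists of the $(n,l,2n-3-r)$-alternating sign pentagons. The first is identified with the $(n,n-1-r,l+1)$-Gog pentagons, and $\operatorname{bot}$ is the apex of the pentagon.

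An *$(n,k,d)$-Magog pentagon* is a family of positive integers $(b_{ji})_{1\le i\le j\le n}$ with $b_{j+1,i+1}\le b_{ji}\le b_{j+1,i}$ and $b_{j1}\le j$, such that $b_{ji}=1$ whenever $i>k$ or $n-j+2i-1>d$. Its statistic is $\tau=n+\sum_{i=1}^k(b_{n-1,i}-b_{ni})$.

### Previous results

- Zeilberger [Z] proved that Gog and Magog trapezoids are equinumerous. This is the case $l=0$, with no statistic.
- Ayyer, Behrend and Fischer [ABF] proved that $(\mu,\operatorname{inv})$ has the same distribution on ASMs and ASTs.
- Fischer [F1] proved that $\rho$ is distributed as the position of the 1 in a boundary row of an ASM.
- Gangl's main theorem [G] states that for $0\le l\le r\le n-2$ and $l+r<n$, the statistic $\rho$ on $\mathrm{AST}(n;l,r)$ is distributed as $\tau$ on $(n,n-1-r,2n-3-l-r)$-Magog pentagons. Using [Z], he deduced that $T_L$ alone has the same distribution on ASMs and ASTs, and likewise $T_R$.

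To my knowledge, even the equidistribution of the pair $(T_L,T_R)$ was open. It is equivalent to the Gog–Magog pentagon conjecture in [G, §6].

### New results

**Theorem 1.** *The quadruple $(T_L,T_R,\mu,\operatorname{inv})$ has the same distribution on ASMs of order $n$ and on ASTs of order $n$.*

**Theorem 2.** *The triple $(T_L,T_R,\rho)$ on ASTs of order $n$ has the same distribution as $(T_L,T_R,\operatorname{bot})$ on ASMs of order $n$.*

Theorem 1 is the first of two conjectures of Behrend recorded in [F1]. The second concerns the pair $(T_L,\rho)$, and Theorem 2 proves it with $T_R$ added. (It is phrased there with the top row. When $T_L$ is measured at a top corner, the bottom row is needed, as $n=2$ shows.)

Together with Gangl's theorem, Theorem 2 gives the following.

**Corollary 3.** *Let $0\le l\le r\le n-2$ and $l+r<n$. For every $j$, the following sets have the same size:*

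1. *the $(n,l,2n-3-r)$-alternating sign pentagons with $\rho=j$;*
2. *the $(n,n-1-r,2n-3-l-r)$-Magog pentagons with $\tau=j$;*
3. *the $(n,n-1-r,l+1)$-Gog pentagons with apex $j$.*

This proves the Gog–Magog pentagon conjecture of [G] in refined form. For $l=0$ it refines Zeilberger's theorem; compare [I, Conjecture 5.2].

Theorems 1 and 2 cannot be merged. For $n=3$, the two ASTs with $\rho=3$ have $\operatorname{inv}=0,2$, whereas the two ASMs with $\operatorname{bot}=3$ have $\operatorname{inv}=0,1$.

The proofs of both theorems are algebraic and self-contained. We express the two generating functions as values of one rational function $\Omega$, and prove two symmetries of $\Omega$. Lemma 4 is a form of Fischer's operator formula for truncated monotone triangles [F2]. Section 3 uses identities of the kind familiar from bounded Littlewood identities [F3] and $BC_n$ difference operators [R]. The key step, Proposition 7, was suggested by Kuperberg's factorisation of the partition function with two U-turn boundaries [K].

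## 2. Arrays and the shuffle product

Fix $u,v\in\mathbb C\setminus\{0,1\}$ with $uv\ne1$, and put
$$t=uv,\qquad w=u+v-1-t,\qquad h(z)=\frac{1-tz}{1-z}.$$
Then $h(z)h(1/(tz))=t$ and $h(z)+h(1/z)=1+t$. Give an array the weight
$$\operatorname{wt}(A)=u^{\operatorname{inv}}\,w^{\mu}\,v^{\binom n2-\operatorname{inv}-\mu}.$$

Choose $p$ with $h(p^2)=u$, so that $p^2\notin\{0,1,1/t\}$. Put $x=x(z)=h(pz)/u$. Then $x(p)=1$ and $pz=(ux-1)/(ux-t)$. Substitution gives
$$h(z/z')=\frac{uxx'-(1+t)x+v}{x'-x},\qquad x'=x(z').\tag{1}$$
In particular,
$$U(z):=h(p/z)=u+\frac{w}{x-1},\qquad V(z):=h(z/p)=v+\frac{wx}{1-x}.$$

**Product notation.** For finite sets of variables $X,Y$, write
$$\varphi(X)=\prod_{z\in X}\varphi(z),\qquad K(X,Y)=\prod_{z\in X,\,y\in Y}K(z,y),\qquad h(X/Y)=\prod_{z\in X,\,y\in Y}h(z/y).$$
For symmetric $K$, let $K\{X\}$ be the product of $K(z,z')$ over the two-element subsets of $X$.

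A *series* $\mathcal F$ consists of one symmetric rational function $\mathcal F(X)$ for each number of variables $|X|\ge0$. The shuffle product, in the sense of Feigin and Odesskii, is
$$(\mathcal F*\mathcal G)(X)=\sum_{X=B\sqcup C}\mathcal F(B)\,\mathcal G(C)\,h(B/C).$$
It is associative, and its unit $1$ is concentrated in degree 0. *Twisting by $\varphi$*, meaning $\mathcal F(X)\mapsto\varphi(X)\mathcal F(X)$, respects this product.

Let $\langle\varphi\rangle$ be the function $\varphi$ regarded as a series concentrated in degree 1, and put $\langle\varphi_1,\dots,\varphi_n\rangle=\langle\varphi_1\rangle*\dots*\langle\varphi_n\rangle$. A symmetric function cannot have a simple pole along $z_i=z_j$. So if the $\varphi_i$ are regular at $p$, this product is regular at $(p,\dots,p)$. By definition,
$$\langle\varphi_1,\dots,\varphi_n\rangle\big|_{z_n=p}=\sum_{i=1}^n\varphi_i(p)\,\langle\varphi_1V,\dots,\varphi_{i-1}V,\varphi_{i+1}U,\dots,\varphi_nU\rangle.\tag{2}$$

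**Lemma 4.** *Let $I_1\supseteq\dots\supseteq I_n\neq\emptyset$ be integer intervals, and let $s(c)=\#\{i:c\notin I_i\}$. Put $\phi_c=x^c(v/V)^{s(c)}$ if $c$ lies to the left of $I_n$, and $\phi_c=x^c(u/U)^{s(c)}$ otherwise. For $k_1<\dots<k_n$ in $I_1$,*
$$\langle\phi_{k_1},\dots,\phi_{k_n}\rangle(z,p,\dots,p)=\sum_A\operatorname{wt}(A)\,x(z)^{\operatorname{top}(A)}.$$
*Here $A$ runs over the arrays with 1-columns $k_1,\dots,k_n$ whose $i$-th row is supported in $I_i$ for all $i$, and $\operatorname{top}(A)$ is the column of the 1 in the first row. For $z=p$ the assumption $k_i\in I_1$ can be dropped.*

*Proof.* Deleting the last row of an array leaves an array with 1-columns $k'_1<\dots<k'_{n-1}$ satisfying $k_j\le k'_j\le k_{j+1}$. Conversely, each such array extends uniquely. The last row contributes $\#\{j:k_j'=k_{j+1}\}$ to $\operatorname{inv}$ and $\#\{j:k_j<k'_j<k_{j+1}\}$ to $\mu$. Its weight $\operatorname{wt}(k',k)$ therefore has a factor $v$, $w$ or $u$ for each $j$, according as $k'_j=k_j$, $k_j<k'_j<k_{j+1}$ or $k'_j=k_{j+1}$.

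We claim that
$$\sum_{k'}\operatorname{wt}(k',k)\langle x^{k'_1},\dots,x^{k'_{n-1}}\rangle=\sum_{i=1}^n\langle x^{k_1}V,\dots,x^{k_{i-1}}V,x^{k_{i+1}}U,\dots,x^{k_n}U\rangle.\tag{3}$$
First, for $c<d$,
$$x^cV+x^dU=vx^c+w(x^{c+1}+\dots+x^{d-1})+ux^d.$$
Second, $\langle U,V\rangle=t(1+t)=uv\langle1,1\rangle$. Indeed, the poles of $\langle U,V\rangle$ at $z_1=p$ and $z_1=z_2$ cancel, so it is constant in $z_1$ and can be evaluated at $z_1=0$.

It follows that both sides of (3) satisfy the recurrence $\mathcal T_0=0$, $\mathcal T_1=1$,
$$\mathcal T_n=\mathcal T_{n-1}*\langle x^{k_{n-1}}V+x^{k_n}U\rangle-uv\,\mathcal T_{n-2}*\langle x^{k_{n-1}},x^{k_{n-1}}\rangle.$$
For the left side, the subtracted term removes the choices $k'_{n-2}=k'_{n-1}=k_{n-1}$. For the right side, it removes $\mathcal T_{n-2}*\langle x^{k_{n-1}}U,x^{k_{n-1}}V\rangle$. This proves (3).

Now use induction on $n$, the case $n=1$ being clear. Let $\phi'_c$ be the functions belonging to $I_1,\dots,I_{n-1}$. We have $\phi_c(p)=1$ for $c\in I_n$ and $\phi_c(p)=0$ otherwise. Moreover $\phi_cV=v\phi'_c$ to the left of $I_n$, $\phi_cU=u\phi'_c$ to its right, and $\phi_c=\phi'_c=x^c$ inside it.

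Apply (2), and then apply (3) to those $k_i$ that lie in $I_n$. The result is
$$\sum\operatorname{wt}(k',k)\langle\phi'_{k'_1},\dots,\phi'_{k'_{n-1}}\rangle,$$
summed over those $k'$ that have the same elements as $k$ outside $I_n$. This is exactly the condition that the last row be supported in $I_n$. ∎

## 3. A kernel identity and a factorisation

Define the symmetric functions
$$R=h(zz'),\qquad R'=h\Big(\frac1{zz'}\Big),\qquad L=h\Big(\frac1{tzz'}\Big)=\frac t{h(zz')},\qquad L'=h(tzz')$$
of $z,z'$, and put
$$\chi_y(z)=\frac{h(yz)}t=\frac1{L(y,z)},\qquad \xi_y(z)=\frac{h(yz)}{h(y/z)},\qquad \eta_y(z)=\frac{L(y,z)}{h(z/y)}.$$
Note that $\xi_y(y)=\eta_y(y)=0$. A set as a subscript denotes a product, as in $\chi_Y=\prod_{y\in Y}\chi_y$. We omit the subscript when it is $p$, so that
$$\chi=x/v,\qquad \xi=x\cdot u/U,\qquad \eta=x^{-1}\cdot v/V.\tag{4}$$

For symmetric $K$, possibly constant, define the series $\mathcal E_K[\varphi](X)=\varphi(X)K\{X\}$. Finally, put
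$$f_\alpha(z)=\frac{1-\alpha z}{1-z^2},\qquad g_\alpha(z)=\frac{1-t\alpha z}{1-tz^2},$$
$$c_\alpha(M,P)=g_\alpha(M)\,(1-g_\alpha)(P)\,L'\{M\}\,L\{P\}\,h(M/P).$$
We have $1-f_\alpha(z)=f_\alpha(1/z)$ and $1-g_\alpha(z)=g_\alpha(1/(tz))$.

**Lemma 5.** *For all finite sets of variables $X,Y$,*
$$\big(\mathcal E_R[1-f_\alpha]*\mathcal E_{R'}[f_\alpha\xi_Y]\big)(X)=t^{\binom{|X|}2}\sum_{Y=M\sqcup P}\frac{c_\alpha(M,P)}{L(P,X)\,h(M/X)}.\tag{5}$$

*Proof.* We use the fact that a function invariant under a reflection has no simple pole along its fixed hypersurface.

First let $X=\emptyset$. Then $\sum c_\alpha(M,P)$ is the sum of $g_\alpha(Y)L'\{Y\}$ over all ways of replacing some of the variables $y$ by $1/(ty)$. It is invariant under these substitutions and under permutations. Its possible poles are simple and lie on the reflecting hypersurfaces $ty^2=1$, $y=y'$ and $tyy'=1$. It is regular at $0$ and $\infty$ in each variable, so it is constant. Setting one variable to 0 removes that variable from the sum. Hence the sum is 1.

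Now let $X=\{z_1,\dots,z_n\}$ and use induction on $n$. After multiplication by $h(Y/X)$, the two sides of (5) become
$$\sum_{\varepsilon\in\{\pm1\}^n}\ \prod_i\Big(f_\alpha(z_i^{-\varepsilon_i})\prod_{y\in Y}h(yz_i^{-\varepsilon_i})\Big)\prod_{i<j}h(z_i^{\varepsilon_i}z_j^{\varepsilon_j})$$
and
$$t^{\binom n2}\sum_{Y=M\sqcup P}c_\alpha(M,P)\prod_{y\in P}\prod_i\frac{h(yz_i)h(y/z_i)}t.$$
Both are symmetric in the $z_i$ and invariant under $z_i\mapsto1/z_i$. So their only poles in $z_1$ are simple poles at $y^{\pm1}$, $y\in Y$.

Divide each expression by $h(yz_1)$ and let $z_1\to1/y$. On the left only $\varepsilon_1=-1$ survives, and on the right only $y\in P$. Use the identities
$$(1-g_\alpha(y))\,h(y^2)/t=f_\alpha(1/y),\qquad L(y,y')h(yy')=t.$$
Each side becomes the same side for $(X\setminus z_1,\,Y\setminus y)$, multiplied by
$$f_\alpha(1/y)\prod_{y'\ne y}h(y'/y)\prod_{j>1}h(yz_j)h(y/z_j).$$
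By induction the residues at $1/y$ agree, and by symmetry so do those at $y$. The difference of the two sides is therefore constant in $z_1$.

At $z_1=0$, each side is $t^{n-1}$ times the same side for $(X\setminus z_1,\,Y)$, since $f_\alpha(0)=1$ and $f_\alpha(\infty)=0$. So the difference is zero. ∎

From now on put $f=f_{1/p}$, $g=g_{1/p}$, $c=c_{1/p}$ and
$$\lambda=g_{1/(tp)}=\frac{1-z/p}{1-tz^2},\qquad e=1-\chi=\frac{t-1}{t(1-pz)}.$$
Direct calculation gives
$$f\cdot(1-\xi)=e\,\xi/\chi,\qquad \lambda\cdot(\eta-1)=e\,\eta,\tag{6}$$
$$\lambda(z)h(z/p)=g(z),\qquad (1-\lambda(z))L(z,p)=1-g(z).\tag{7}$$
For lists of parameters $N,Y$ and a rational function $H$, define
$$\mathcal L_N=\mathcal E_{L'}[\lambda\eta_N]*\mathcal E_L[1-\lambda],\qquad \mathcal R_Y[H]=\mathcal E_R[-(1-f)H]*\mathcal E_{R'}[-f\xi_YH].$$
Write $\mathbf p_j$ for the list of $j$ copies of $p$.

**Lemma 6.** *Let $H=\chi_{q_1}\cdots\chi_{q_m}$. Then $\mathcal L_{\mathbf p_a}*\mathcal R_{\mathbf p_j}[H]$ is the ordered $*$-product of the factors $1+\langle\varphi\rangle$, where $\varphi$ runs through the word*
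$$e\eta^a,\dots,e\eta;\qquad (1-\chi_{q_i})\chi_{q_1}\cdots\chi_{q_{i-1}}\ \ (i=1,\dots,m);\qquad \frac{eH}{\chi}\xi,\dots,\frac{eH}{\chi}\xi^j.$$

*Proof.* If $\psi_s(z)=(s-\beta(z))/(s-\gamma(z))$, then partial fractions in $s$ give
$$\prod_k\psi_s(z_k)=1+\sum_i(\psi_s(z_i)-1)\prod_{k\ne i}\psi_{\gamma(z_i)}(z_k).$$
Our three functions have this form:

| function | $s$ | $\beta(z)$ | $\gamma(z)$ | $\psi_{\gamma(z_i)}(z_k)$ |
|---|---|---|---|---|
| $\chi_y$ | $y$ | $1/(tz)$ | $1/z$ | $h(z_k/z_i)/t$ |
| $\xi_y$ | $ty+1/y$ | $tz+1/z$ | $z+t/z$ | $h(z_k/z_i)/R'(z_i,z_k)$ |
| $\eta_y$ | $y+1/y$ | $z+1/z$ | $tz+1/(tz)$ | $h(z_i/z_k)/L'(z_i,z_k)$ |

The last column is obtained by setting $y=1/z_i$, $1/z_i$ and $tz_i$, respectively. After twisting by an arbitrary $\varphi$, the three expansions read
$$\begin{aligned}
\mathcal E_t[\varphi\chi_y]&=\mathcal E_t[\varphi]*\big(1+\langle(\chi_y-1)\varphi\rangle\big),\\
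\mathcal E_{R'}[\varphi\xi_y]&=\mathcal E_{R'}[\varphi]*\big(1+\langle(\xi_y-1)\varphi\rangle\big),\\
\mathcal E_{L'}[\varphi\eta_y]&=\big(1+\langle(\eta_y-1)\varphi\rangle\big)*\mathcal E_{L'}[\varphi].
\end{aligned}$$
Let $\Pi_1,\Pi_2,\Pi_3$ be the products belonging to the three parts of the word. Iterating these identities and using (6), we get
$$\mathcal L_{\mathbf p_a}=\Pi_1*\mathcal L_\emptyset,\qquad \mathcal E_t[-H]=\mathcal E_t[-1]*\Pi_2,\qquad \mathcal R_{\mathbf p_j}[H]=\mathcal R_\emptyset[H]*\Pi_3.$$
Lemma 5 with $X=\emptyset$ gives $\mathcal L_\emptyset=\mathcal E_1[1]$. With $Y=\emptyset$ it gives $\mathcal R_\emptyset[H]=\mathcal E_t[-H]$.

It remains to show that $\mathcal E_1[1]*\mathcal E_t[-1]=1$. Its component in $n$ variables is symmetric and hence has no poles. It is homogeneous of degree 0, so it is a constant $\kappa_n$. Setting $z_1=0$ gives $\kappa_n=(1-t^{n-1})\kappa_{n-1}$. Thus $\kappa_n=0$ for $n\ge1$. ∎

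## 4. Two symmetries

For disjoint sets of independent variables $Z,W,Y$, define
$$\Omega(Z,W,Y;H)=\big(\mathcal L_{W\cup Y}*\mathcal R_Y[H/\chi_Y]\big)(Z\cup W\cup Y).$$
The elements of $W\cup Y$ serve both as parameters and as arguments, which makes many terms vanish. By Lemma 5,
$$\mathcal R_Y[H/\chi_Y](C)=\mathcal E_t[-H](C)\sum_{Y=M\sqcup P}c(M,P)\,\frac{L(M,C)}{h(M/C)}.\tag{8}$$

**Proposition 7.** *Let $H$ be regular at $p$. Then*
$$\frac{\Omega(Z\cup\{p\},W,Y;H)}{(1-g)(Y)\,L\{Y\}}$$
*is unchanged when $Z$ and $Y$ are interchanged. These two sets may have different sizes.*

*Proof.* Let $X=Z\cup\{p\}\cup W\cup Y$. By (8), the numerator is the sum over $X=J\sqcup B\sqcup C$ and $Y=M\sqcup P$ of the product of
$$\lambda(J)\,\eta_{W\cup Y}(J)\,L'\{J\}\,h\big(J/(X\setminus J)\big)\tag{9}$$
and
$$(1-\lambda)(B)\,L\{B\}\,h(B/C)\,\mathcal E_t[-H](C)\,c(M,P)\,\frac{L(M,C)}{h(M/C)}.\tag{10}$$
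Since $\lambda(p)=0$ and $\eta_y(y)=0$, the factor (9) vanishes unless $J\subseteq Z$. In that case, by (7), it equals $\omega(J,Z)L(J,Y)$, where
$$\omega(J,Z)=g(J)\,L'\{J\}\,h\big(J/(Z\setminus J)\big)\,L(J,W).$$

The factor (10) vanishes if $M$ meets $C$. So we may write $B=M\sqcup B_0$, where
$$B_0\sqcup C=X_0:=X\setminus(J\cup M)=\{p\}\cup(Z\setminus J)\cup W\cup P.$$
Put $\mathcal G=\mathcal E_L[1-\lambda]*\mathcal E_t[-H]$. Summing (10) over $B_0$ and $C$ gives
$$c(M,P)\,(1-\lambda)(M)\,L\{M\}\,L(M,X_0)\,\mathcal G(X_0).$$
By (7) we have $(1-\lambda)(M)L(M,p)=(1-g)(M)$. Also $L\{M\}L\{P\}L(M,P)=L\{Y\}$. The last expression therefore equals
$$(1-g)(Y)\,L\{Y\}\;\omega(M,Y)\,L(M,Z\setminus J)\,\mathcal G(X_0).$$
Hence the quotient in the statement is
$$\sum_{J\subseteq Z,\ M\subseteq Y}\omega(J,Z)\,\omega(M,Y)\,\frac{L(J,Y)\,L(M,Z)}{L(J,M)}\;\mathcal G\big(X\setminus(J\cup M)\big),$$
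which is symmetric under $(Z,J)\leftrightarrow(Y,M)$. ∎

**Proposition 8.** *Let $Q$ be a further set of variables with $|Q|=|Z|$. Then*
$$\frac{\Omega(Z,W,Y;\chi_Q)}{L(Z,W\cup Y)}$$
*is unchanged when $Z$ and $Q$ are interchanged.*

*Proof.* Put $F(Z;Q)=(\mathcal E_1[1]*\mathcal E_t[-\chi_Q])(Z)$. This is the Izergin–Korepin determinant:
$$F(Z;Q)=\det\Big(\frac1{1-tz_iq_j}-\frac{t^{-1}}{1-z_iq_j}\Big)\Big/\det\Big(\frac1{1-tz_iq_j}\Big).$$
To see this, choose the second summand in the rows indexed by $C\subseteq Z$. By Cauchy's determinant formula, this choice contributes $(-1)^{|C|}t^{\binom{|C|}2}\chi_Q(C)\,h((Z\setminus C)/C)$. In particular $F(Z;Q)=F(Q;Z)$.

Let $N=W\cup Y$. Apply (5) with $\alpha=1/(tp)$ and with $(N,B)$ in place of $(X,Y)$. Its right side is then $t^{\binom{|N|}2}\mathcal L_N(B)/L(B,N)$. Expanding its left side gives
$$\mathcal L_N(B)=\sum_{D\subseteq N}d_D\,\frac{t^{|D||B|}\,L(B,N\setminus D)}{h(B/D)},$$
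with coefficients $d_D$ depending only on $N$ and $D$.

Combine this with (8). Then $\Omega$ is the sum over $D\subseteq N$, $Y=M\sqcup P$ and $Z\cup N=B\sqcup C$ of
$$d_D\,c(M,P)\,(-1)^{|C|}\,t^{|D||B|+\binom{|C|}2}\cdot\frac{h(B/C)}{h(B/D)\,h(M/C)}\cdot\frac{L(B,N\setminus D)\,L(M,C)}{L(Q,C)}.$$
A term vanishes unless $D\subseteq C$ and $M\subseteq B$. Fix disjoint $D$ and $M$, and write
$$B=M\sqcup B_0,\qquad C=D\sqcup C_0,\qquad N_0=N\setminus(D\cup M),$$
so that $B_0\sqcup C_0=Z\cup N_0$. Up to factors depending only on $W,Y,D,M$ and $|Z|$, the three factors of the term are
$$(-1)^{|C_0|}t^{\binom{|C_0|}2},\qquad h(B_0/C_0),\qquad \frac{L(Z,N)}{L(Z\cup Q,D)}\,\chi_{Q\cup N_0}(C_0).$$
Now sum over $B_0$ and $C_0$. This expresses $\Omega/L(Z,N)$ as a linear combination of the functions
$$\frac{F(Z\cup N_0;\,Q\cup N_0)}{L(Z\cup Q,D)},$$
with coefficients free of the variables in $Z$ and $Q$. Each of these functions is symmetric under $Z\leftrightarrow Q$. ∎

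**Specialisation.** Regard $(\mathcal L_N*\mathcal R_Y[\chi_Q/\chi_Y])(X)$ as a function of independent variables $X,N,Y,Q$, near the point where all of them equal $p$. Since $t\ne1$ and $p^2\notin\{0,1,1/t\}$, every factor in its definition is regular there, except the factors $h(z/z')$ with $z,z'\in X$. These give at most simple poles along $z=z'$, which cancel by symmetry.

The function is thus jointly regular near this point. We may therefore specialise variables to $p$, in any order, in Propositions 7 and 8, and evaluate the results by Lemma 6.

## 5. Proofs of the theorems

By inclusion–exclusion in $l$ and $r$, it suffices to compare $\mathrm{ASM}(n;l,r)$ with $\mathrm{AST}(n;l,r)$.

If $l+r\ge n$, both sets are empty: the ASM would have a zero top row, and the AST would have fewer than $n$ nonzero columns. Left–right reflection interchanges $T_L$ and $T_R$, preserves $\mu$, and acts by
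$$\operatorname{inv}\mapsto\tbinom n2-\operatorname{inv}-\mu,\qquad \rho\mapsto n+1-\rho,\qquad \operatorname{bot}\mapsto n+1-\operatorname{bot}.$$
The first rule follows from the row weights in the proof of Lemma 4. So we may assume $l\le r$ and $l+r<n$. Put
$$a=n-1-l,\qquad b=n-1-r,\qquad m=n-l-r=b+1-l\ge1.$$

For functions $\sigma_-,\sigma_+$ regular at $p$, let $\Gamma(\sigma_-,\sigma_+)$ be the sum of $\langle\varphi_1,\dots,\varphi_n\rangle(\mathbf p_n)$ over all $n$-letter subsequences of the word
$$\sigma_-\eta^a,\dots,\sigma_-\eta,\ 1,\ \sigma_+\xi,\dots,\sigma_+\xi^b.$$
Every letter except the central one vanishes at $p$. By (2), this has the following consequence.

$(\ast)$ Replacing the central letter 1 by a function $\varphi$ regular at $p$ multiplies the sum by $\varphi(p)$.

The elements of $\mathrm{AST}(n;l,r)$ are the arrays supported on the intervals $I_i=[-\min(a,n-i),\ \min(b,n-i)]$. Here $s(c)=|c|$ for $c\in I_1$. Lemma 4 and (4) give
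$$\Gamma(1,1)=\sum_{A\in\mathrm{AST}(n;l,r)}\operatorname{wt}(A).\tag{11}$$

**Proposition 9.** *For $q$ near $p$,*
$$\Gamma(1,\chi_q/\chi)=\sum_{A\in\mathrm{ASM}(n;l,r)}\operatorname{wt}(A)\,x(q)^{\,n-\operatorname{bot}(A)}.$$

*Proof.* Consider the three values
$$\begin{aligned}
\Omega_1&=\Omega(\mathbf p_{l+1},\ \mathbf p_{r-l},\ \mathbf p_b;\ \chi_q\chi^b),\\
\Omega_2&=\Omega(\mathbf p_{b+1},\ \mathbf p_{r-l},\ \mathbf p_l;\ \chi_q\chi^b),\\
\Omega_3&=\Omega((q,\mathbf p_b),\ \mathbf p_{r-l},\ \mathbf p_l;\ \chi^{b+1}).
\end{aligned}$$
Each has $r+b+1=n$ arguments. We have $1-g(p)=L(p,p)=v$ and $L(p,p)/L(q,p)=x(q)$. So Propositions 7 and 8 give
$$\Omega_1=v^{E}\,\Omega_2=v^E\,x(q)^r\,\Omega_3,\qquad E=\tbinom{b+1}2-\tbinom{l+1}2=\tbinom m2+l(m-1).\tag{12}$$

The word that Lemma 6 attaches to $\Omega_1$ is
$$e\eta^a,\dots,e\eta,\ \ 1-\chi_q,\ \ e\,\frac{\chi_q}\chi\,\xi,\dots,e\,\frac{\chi_q}\chi\,\xi^b.$$
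Since $1-\chi_q(p)=e(q)$, twisting by $e$ and using $(\ast)$ gives
$$\Omega_1=e(q)\,e(p)^{n-1}\,\Gamma(1,\chi_q/\chi).$$

The word attached to $\Omega_3$ has exactly $n$ letters. It is $e$ times
$$\eta^r,\dots,\eta,\ \ 1,\chi,\dots,\chi^{m-1},\ \ \chi^{m-1}\xi,\dots,\chi^{m-1}\xi^l.$$
Replacing $\chi$ by $x=v\chi$ multiplies its shuffle product by $v^E$. The letters then become the functions $\phi_{-r},\dots,\phi_{m-1+l}$ of Lemma 4 for
$$I_i=[-\min(r,n-i),\ m-1+\min(l,n-i)].$$
The arrays on these intervals are the elements of $\mathrm{ASM}(n;l,r)$ rotated by $180^\circ$, with columns relabelled $-r,\dots,m-1+l$. Rotation preserves $\mu$ and $\operatorname{inv}$, and the rotated array has $\operatorname{top}=n-r-\operatorname{bot}$. Therefore
$$v^E\,\Omega_3=e(q)\,e(p)^{n-1}\sum_{A\in\mathrm{ASM}(n;l,r)}\operatorname{wt}(A)\,x(q)^{\,n-r-\operatorname{bot}(A)}.$$
Substitute both evaluations into (12) and cancel $e(q)e(p)^{n-1}\ne0$. ∎

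**Proof of Theorem 1.** Take $q=p$ in Proposition 9 and compare with (11). The sum of $(u/v)^{\operatorname{inv}}(w/v)^\mu$ is the same over $\mathrm{ASM}(n;l,r)$ and over $\mathrm{AST}(n;l,r)$.

Since $w=-(u-1)(v-1)$, a generic value of $(u/v,\,w/v)$ is attained by solving a quadratic equation for $v$. So the two generating polynomials in $(\operatorname{inv},\mu)$ agree on a dense subset of $\mathbb C^2$, and are equal. ∎

**Proof of Theorem 2.** Take $u=v=\exp(i\pi/3)$. Then $1+t=u=w$, so every array has weight $u^{\binom n2}$. Also $v/V=1-x$ and $u/U=1-1/x$.

For a noncentral 1-column $c$ of an AST, let $\delta_c=1$ if it is a 10-column and $\delta_c=0$ otherwise. Taking products over the 1-columns,
$$\theta^{\rho-1}=\prod_{c<0}\big(\theta+(1-\theta)\delta_c\big)\prod_{c>0}\big(1+(\theta-1)\delta_c\big).$$
Expand this product. Requiring $\delta_c=1$ for a given set of columns amounts to removing each such $c$ from $I_{n-|c|}$, of which it is an endpoint. The intervals remain nested. In Lemma 4, each such $\phi_c$ is multiplied by $v/V$ if $c<0$ and by $u/U$ if $c>0$. Hence
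$$u^{\binom n2}\sum_{A\in\mathrm{AST}(n;l,r)}\theta^{\rho(A)-1}=\Gamma(\sigma_-,\sigma_+),\qquad \sigma_-=1-x+\theta x,\quad \sigma_+=\frac{1-\theta+\theta x}{x}.$$
Since $\sigma_-(p)=\theta$, twisting by $\sigma_-$ and using $(\ast)$ gives
$$\Gamma(\sigma_-,\sigma_+)=\theta^{n-1}\,\Gamma(1,\sigma_+/\sigma_-).$$

Now let $q\ne p$ be near $p$, and take $\theta=1/x(q)$. Then $x(1/q)=U(q)/u=1/(1-\theta)$. Formula (1) with $z'=1/q$ gives
$$h(qz)=u\,\frac{1-\theta+\theta x}{1-x+\theta x},\qquad\text{so}\qquad \frac{\chi_q}{\chi}=\frac{h(qz)}{ux}=\frac{\sigma_+}{\sigma_-}.$$
Proposition 9 now yields
$$\sum_{A\in\mathrm{AST}(n;l,r)}\theta^{\rho(A)-1}=\theta^{n-1}\sum_{A\in\mathrm{ASM}(n;l,r)}\theta^{\operatorname{bot}(A)-n}=\sum_{A\in\mathrm{ASM}(n;l,r)}\theta^{\operatorname{bot}(A)-1}.$$
This holds for infinitely many $\theta$, so it is an identity of polynomials. ∎
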